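# Narrow posteriors are calibrated: frequentist coverage in latent Gaussian models with arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that credible intervals for the fixed effects and covariance parameters of a latent Gaussian model have asymptotically exact frequentist coverage whenever the posterior is sufficiently narrow. The result covers Poisson, logistic and other log-concave likelihoods, and it holds for penalised complexity priors and all other priors with a continuous positive density. It needs no independent clusters, stationarity, mixing or balance. For an additive model with $n$ observations, a posterior width of $n^{-1/3-\epsilon}$ always suffices, and narrowness can be read from the posterior itself. The result does not follow from a Bernstein–von Mises theorem, which can fail under our assumptions. We show instead that every such model is locally close to a location model. We also give conditions on the design under which narrowness is automatic.

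## 1. Introduction

Latent Gaussian models are easy to build. A spatial effect, a spline and several grouping factors can be added together in a line of code, and software such as INLA (Rue, Martino and Chopin, 2009) returns a credible interval for each parameter. It is much harder to say how often these intervals contain the truth. The data form one dependent vector, and the likelihood is an integral whose dimension grows with the sample.

Simpson et al. (2014) met this difficulty when they introduced penalised complexity (PC) priors. Their last desideratum asks that a prior come with theoretical guarantees. They observed that almost none were available for models with several components, and they left the large sample behaviour of such models open. Progress since then has come one dependence structure at a time, by proving asymptotic normality.

In this paper we treat all dependence structures together. Asymptotic normality is false at this level of generality, but calibration survives. A Bayesian interval has exact coverage when the parameter is drawn from the prior. We prove that in a latent Gaussian model with a narrow posterior, coverage varies so slowly with the parameter that this average statement holds at each individual value.

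### 1.1 The class of models

Let $\eta\sim N(\mu(\theta),K(\theta))$ be a linear predictor in $\mathbb R^n$. Here $\theta\in\Theta\subset\mathbb R^m$ with $m$ fixed, and $\mu(\theta)=o+X\theta$. Given $\eta$, the observations $y_i$ are independent with known densities $p_i(\cdot\mid\eta_i)$. We write $P_\theta$ and $p_\theta$ for the law and density of $y$, so repeated sampling redraws both $\eta$ and $y$. The model may change arbitrarily with $n$.

The main example is the *additive model*
$$
\mu=o+X\beta,\qquad K=\Omega_0+\sum_{j\ge1}v_j\Omega_j,\qquad \theta=(\beta,v),\quad v_j>0. \tag{1.1}
$$
The $\Omega_j$ are known positive semidefinite matrices. We assume only that the entries of $o$, $X$ and the $\Omega_j$ are bounded uniformly in $n$. More generally, we call $\gamma=(\mu,K)$ *bounded* if $|\mu_i|$ and $K_{ii}$ are bounded uniformly in $i$ and $n$.

A sequence is *negligible* if it is $O(n^{-C})$ for every $C$. We put $R=(\log n)^{3/4}$ and assume the following throughout.

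**Condition L.** For $|t|\le R$ there are probability densities $q_i(\cdot\mid t)=e^{\ell_i(\cdot,t)}$, with support independent of $t$, whose total variation distance from $p_i(\cdot\mid t)$ is uniformly negligible. On this support $\ell_i$ is $C^3$ in $t$ and, for some $1\le\kappa_0=n^{o(1)}$,
$$
|\ell_i'|\le\kappa_0,\qquad \kappa_0^{-1}\le-\ell_i''\le\kappa_0,\qquad |\ell_i'''|\le\kappa_0 .
$$

This holds with $q_i=p_i$ for binomial logit models with boundedly many trials, and for ordinal logit models with fixed cut-points. For Poisson and negative binomial data with log link, and for Gaussian data, let $q_i$ be $p_i$ conditioned on $|y_i|\le e^{2R}$.

### 1.2 Outline

Section 2 reviews earlier work. Section 3 states the calibration theorems and the coupling behind them. Section 4 shows when the posterior is narrow, that it need not be normal, and that consistency alone is not enough. Section 5 is a discussion. The proofs are in the appendices.

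## 2. A short tour of coverage results for hierarchical models

### 2.1 Asymptotic normality

The usual route to coverage goes through local asymptotic normality and the Bernstein–von Mises theorem (van der Vaart, 1998). With Gaussian data the likelihood is explicit, and very general designs can be handled; see Shedden and Ekvall (2026).

With other data the theory is tied to the design. Nie (2007), Jiang, Wand and Bhaskaran (2022) and Gao, Mo and Lyu (2026) treat independent clusters. For crossed random effects, even consistency of the maximum likelihood estimator was open until Jiang (2013). Asymptotic normality followed in Jiang (2025), through a second-order Laplace approximation. These arguments do not cover an arbitrary sum of components.

### 2.2 Invariance

In a location model, flat-prior intervals are exact whatever the shape of the likelihood (Pitman, 1939). Chernozhukov and Hong (2004) show that Bayesian intervals are asymptotically valid in certain non-regular models with non-normal limits.

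The idea closest to ours is that of Le Cam (1973), who showed that limits of local experiments are, under mild conditions, translation invariant at almost every parameter value. We need a statement at every value, for models whose local experiments need not converge at all.

### 2.3 Adjusting the set or the prior

Kleijn (2021) turns credible sets into confidence sets by enlarging them. Müller and Norets (2016) obtain coverage by tailoring the prior to the model. Our aim is nominal coverage for the ordinary interval under an ordinary prior. This is the property that calibrated Bayes (Rubin, 1984; Browne and Draper, 2006) checks by simulation.

## 3. Calibration of narrow posteriors

### 3.1 The working Gaussian model

We measure narrowness in the *working model*, in which $\eta$ is observed with standard Gaussian noise. For $\gamma=(\mu,K)$ put $\Sigma=I+K$. The Fisher norm in this model of a change $(b,\Delta)$ in $(\mu,K)$ is given by
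$$
\|(b,\Delta)\|_\gamma^2=b^T\Sigma^{-1}b+\tfrac12\operatorname{tr}\{(\Sigma^{-1}\Delta)^2\}.
$$
For the model (1.1), let $G$ be the corresponding information matrix for $\theta$ at $v=(1,\dots,1)$. It depends only on the design.

Let $\Pi(\cdot\mid y)$ be the posterior and $\theta_0$ the true value. For a non-zero vector $a$, define
$$
U=\Pi(a^T\theta\le a^T\theta_0\mid y).
$$
Posterior quantiles of $a^T\theta$ have the right coverage exactly when $U$ is uniform. This also covers standard deviations, precisions and proportions such as $v_1/(v_1+v_2)$, because their sublevel sets are half-spaces.

### 3.2 Additive models

**Theorem 1.** *In the model (1.1), fix $\theta_0$ and a proper prior whose density is continuous and positive at $\theta_0$. Let $\mathcal E$ be a centred ellipsoid that contains the ball of radius $1/n$ and satisfies, for some $\epsilon>0$,*
$$
\max_{h\in\mathcal E}|h|\;\Big(1+\max_{h\in\mathcal E}h^TGh\Big)\le n^{-\epsilon}. \tag{3.1}
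$$

*(i) Let $\tau_n$ be negligible, and let $\mathcal C$ be the event that some translate of $\mathcal E$ has posterior probability at least $1-\tau_n$. Then, for every interval $I\subset[0,1]$,*
$$
P_{\theta_0}(U\in I,\ \mathcal C)\le |I|+o(1).
$$

*(ii) If $\Pi(\theta_0+\mathcal E\mid y)\to1$ in probability, then $U$ converges in distribution to the uniform law on $[0,1]$.*

The proof is in Appendix B.2. The event $\mathcal C$ does not involve $\theta_0$, and part (i) assumes nothing about identifiability or information. For every design, the probability that the posterior is narrow and a $1-\alpha$ quantile interval misses the truth is at most $\alpha+o(1)$.

Since $G\preceq CnI$, the ball of radius $n^{-1/3-\epsilon}$ always satisfies (3.1). When parameters are learned at different rates, we can take $\mathcal E=\{h:h^TGh\le r^2\}$ with $r\ge1$. If $g$ is the smallest eigenvalue of $G$, it suffices that $r\le n^{-\epsilon}g^{1/6}$. The posterior may therefore be polynomially wider than in the working model.

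### 3.3 General covariance parameters

Ranges and autocorrelations enter $K$ non-linearly. To include them, put $M=\log n$ and $\gamma(\theta)=(\mu(\theta),K(\theta))$. Norms are taken at $\gamma(\theta_0)$. Both $\theta_0$ and the prior may now depend on $n$.

**Definition 1.** A centred ellipsoid $\mathcal E$ is *narrow at* $\theta_0$ if $\gamma$ is defined and bounded on $\theta_0+2M^2\mathcal E$, and the following holds. There are $w>0$, $c\ge0$ and $1\le r\le n$, with $wr^2+c\le n^{-\epsilon}$ for a fixed $\epsilon>0$, such that for all $h,\delta\in M^2\mathcal E$ and $t\in[0,1]$,
$$
\begin{gathered}
|X\delta|_\infty\le w,\qquad -wK(\theta_0)\preceq K(\theta_0+\delta)-K(\theta_0)\preceq wK(\theta_0),\\
\|\gamma(\theta_0+th)-\gamma(\theta_0)\|\le tr,\\
\|\gamma(\theta_0+\delta+h)-\gamma(\theta_0+\delta)-\gamma(\theta_0+h)+\gamma(\theta_0)\|\le c .
\end{gathered}
$$

For example, suppose that $X$ has bounded entries and that, near $\theta_0$, the first two derivatives of $K$ lie between $\pm n^{o(1)}K(\theta_0)$. Then the ball of radius $n^{-1/3-\epsilon}$ is narrow.

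**Theorem 2.** *Let $\mathcal E$ be narrow at $\theta_0$. Suppose that the prior is proper, and that the ratio of the supremum to the infimum of its density on $\theta_0+2M\mathcal E$ tends to one. Then, for every $e_n\to0$ and every interval $I$,*
$$
P_{\theta_0}\big(U\in I,\ \Pi(\theta_0+\mathcal E\mid y)\ge1-e_n\big)\le|I|+o(1). \tag{3.2}
$$
*In particular, conclusion (ii) of Theorem 1 holds. If the prior mass of $\theta_0+\mathcal E$ is at least $n^{-C}$ for some $C$, then conclusion (i) holds with $\mathcal E/3$ in place of $\mathcal E$.*

The condition on the prior distinguishes between priors near the base model. The PC prior for a variance $v$ has log density $-\frac12\log v-\lambda\sqrt v$ plus a constant. A relative change of size $w$ in $v$ alters this by $O(w)$, however small $v$ is. For a Gamma prior on the precision, the change is of order $w/v$.

### 3.4 Latent Gaussian models are locally location models

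Let $W=2M\mathcal E$. Let $\Pi_\theta(\cdot\mid y)$ be the law on $W$ with density proportional to $h\mapsto p_{\theta+h}(y)$. This is the local posterior as seen from $\theta$.

**Theorem 3.** *Let $\mathcal E$ be narrow at $\theta_0$. For each $\theta_1\in\theta_0+M^2\mathcal E$ there is a coupling of $y\sim P_{\theta_0}$ and $y^*\sim P_{\theta_1}$ such that, uniformly in $\theta_1$,*
$$
\mathrm E\,\big\|\Pi_{\theta_0}(\cdot\mid y)-\Pi_{\theta_1}(\cdot\mid y^*)\big\|_{TV}\to0 .
$$

The laws $P_{\theta_0}$ and $P_{\theta_1}$ are typically almost singular, so this is not a contiguity statement. The proof, in Appendix B.1, moves the latent field by an affine map and redraws a fraction of about $w$ of the observations. Log-concavity shows that the redrawn values say almost nothing about $h$ once either data set is known. Both data sets therefore give nearly the same posterior as their union.

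## 4. Some consequences and examples

### 4.1 When the posterior is narrow

Let $G_v(\sigma^2)$ be the block of the working information belonging to $v$ when the noise variance is $\sigma^2$ instead of one.

**Theorem 4.** *In the setting of Theorem 1, assume one of the following.*

*(a) There is an estimator $\tilde\theta$ such that $P_\theta(\tilde\theta-\theta\notin\mathcal E/2)$ is negligible, uniformly over the support of the prior.*

*(b) The prior is supported on a compact set on which all $v_j>0$, and $g$ is at least a positive power of $n$. There is $\nu\in(0,1)$ such that, for every small $\epsilon'>0$ and all large $n$,*
$$
G_v(n^{\epsilon'})\succeq n^{-\nu\epsilon'}G_v(1). \tag{4.1}
$$
*In this case take $\mathcal E=\{h:h^TGh\le n^{\epsilon'}\}$ with $\epsilon'$ small.*

*Then, for some negligible $\tau_n$, we have $\Pi(\theta_0+\mathcal E\mid y)\ge1-\tau_n$ with probability tending to one. Hence $U$ is asymptotically uniform.*

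The proof is in Appendix B.3. By (a), a crude estimator with error $n^{-1/3-\epsilon}$ and negligible failure probability is enough to give exact coverage for the posterior.

Apart from the support of the prior, condition (b) involves only the design. Inequality (4.1) asks that information about the variances decay more slowly than $1/\sigma^2$. It holds in each of the following cases.

- **Known covariance.** If only $\beta$ is unknown, (4.1) is empty and $\Omega_0$ is arbitrary.
- **Replicated effects.** Suppose the non-zero eigenvalues of $\sum_{j\ge0}\Omega_j$ exceed a positive power of $n$. Then $G_v(n^{\epsilon'})\succeq G_v(1)/4$. This includes complete layouts with any number of crossed factors, each with polynomially many levels, and any interactions below the highest order.
- **Smooth components.** Suppose there is one component, with eigenvalues of order $nk^{-\xi}$ for some $\xi>1$. Then $G_v(\sigma^2)\asymp(n/\sigma^2)^{1/\xi}$, and any $\nu\in(1/\xi,1)$ will do.

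The second case also covers the disease mapping model of Besag, York and Mollié (1991) when the expected counts grow polynomially. To see this, split each count into Poisson counts with exposure of order one, which leaves the posterior unchanged.

### 4.2 Calibration without normality

Let $Z\sim N(0,1)$. Given $Z$, let
$$
y_0\sim\text{Poisson}(e^{Z}),\qquad y_i\sim\text{Poisson}(e^{\beta+Z/\sqrt n}),\quad i=1,\dots,n.
$$
Here $G=2n/3$. With a bounded, compactly supported prior density, Theorem 4(b) shows that the intervals for $\beta$ are asymptotically exact.

The posterior is not asymptotically normal. Let $\bar y$ be the mean of $y_1,\dots,y_n$, and put $t=\sqrt n(\beta-\log\bar y)$ and $u=t+Z$. Apart from the prior for $\beta$, the posterior density of $(u,Z)$ is proportional to
$$
\exp\{n\bar y(1+u/\sqrt n-e^{u/\sqrt n})\}\,\exp\{y_0Z-e^Z-Z^2/2\}.
$$
In the limit $u$ is $N(0,e^{-\beta_0})$ and independent of $Z$, which is not normal. By Cramér's decomposition theorem, $t=u-Z$ is not normal either, for any value of $y_0$.

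### 4.3 Consistency is not enough

Let the $y_i$ be Bernoulli with logit link, and let the $\eta_i$ be independent $N(\mu,v)$. The pairs with success probability $3/4$ form a smooth curve $\mu=f(v)$. Since $f(v)\asymp\sqrt v$ for large $v$, there is a $\theta_0>0$ with $f''(\theta_0)\ne0$.

Take $v=\theta$ and $\mu=f(\theta_0)+f'(\theta_0)(\theta-\theta_0)$, with a uniform prior on a short interval around $\theta_0$. The success probability has a non-degenerate extremum at $\theta_0$. The posterior of $t=n^{1/4}(\theta-\theta_0)$ therefore has limiting density proportional to $\exp(c_1Zt^2-c_1^2t^4/2)$, where $c_1\neq0$ and $Z\sim N(0,1)$. This density is symmetric, so $U\to1/2$.

Thus the exponent $1/3$ in Section 3.3 cannot be replaced by any number below $1/4$.

## 5. Discussion

For the models considered here, the coverage of credible intervals reduces to the width of the posterior. The width is visible to the analyst, and for many designs it can be bounded in advance using Gaussian calculations alone.

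We have not proved that the posterior is narrow for every informative design, and we do not know the critical exponent between $1/4$ and $1/3$. All coordinates of $\theta$ must concentrate, and the true variances must be positive. Condition L excludes probit and Student-t likelihoods, as well as unknown parameters in the likelihood. Finally, the results are asymptotic and concern the exact posterior. The error of a numerical approximation has to be controlled separately.

## Appendix A: Derivation of the stability bounds

In the appendices, $n$ is large, $C$ is a constant, and $\kappa\ge1$ is a quantity of size $n^{o(1)}$. Both $C$ and $\kappa$ may change from line to line. All bounds are uniform in the parameters and data to which they apply.

### A.1 A uniformly log-concave likelihood

We add $e^{-(\log n)^2}I$ to $K(\theta)$ to make it invertible. This preserves Definition 1 and, by the bound on $\ell_i'$, changes $P_\theta$ negligibly. We keep $p_\theta$ for the original density.

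For $y_i$ in the support of $q_i$ and $|t|\le R$, set
$$
V_i(t)=-\ell_i(y_i,t)+\kappa_0(|t|-R+1)_+^3 .
$$
Extend $V_i$ beyond $\pm R$ by its second-order Taylor polynomials there. Then $\kappa_0^{-1}\le V_i''\le7\kappa_0$, and $V_i''$ is $7\kappa_0$-Lipschitz. Since $V_i$ increases with $|t|$ for $|t|\ge R$, we have $\int e^{-V_i(t)}dy_i\le1$ for every $t$.

Put $V(\eta)=\sum_iV_i(\eta_i)$ and $L_\gamma(y)=\int e^{-V}dN_\gamma$, where $N_\gamma=N(\mu,K)$. Set $L_\gamma=0$ off the support. For bounded $\gamma$, the event $|\eta|_\infty>R-2$ has negligible probability. Hence
$$
\int|L_{\gamma(\theta)}-p_\theta|\,dy\quad\text{is negligible.} \tag{A.1}
$$

Write $\langle\cdot\rangle$ for expectation under $e^{-V}dN_\gamma/L_\gamma(y)$. The inequality of Brascamp and Lieb (1976) says that a density $e^{-\Psi}$ with $\nabla^2\Psi\succeq Q\succ0$ satisfies $\operatorname{Var}\varphi\le\mathrm E(\nabla\varphi^TQ^{-1}\nabla\varphi)$. In particular,
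$$
\operatorname{Var}\varphi\le\kappa_0\langle|\nabla\varphi|^2\rangle. \tag{A.2}
$$

Let $s=\nabla_\mu\log L_\gamma$ and
$$
H=-\nabla^2_\mu\log L_\gamma=K^{-1}-K^{-1}\operatorname{Cov}(\eta)K^{-1}.
$$
The Cramér–Rao and Brascamp–Lieb inequalities place $\operatorname{Cov}(\eta)$ between $(K^{-1}+7\kappa_0I)^{-1}$ and $(K^{-1}+\kappa_0^{-1}I)^{-1}$. Therefore
$$
(K+\kappa_0I)^{-1}\preceq H\preceq\{K+(7\kappa_0)^{-1}I\}^{-1}. \tag{A.3}
$$

### A.2 Differentiating in the mean and covariance

Let a dot denote the derivative in $\gamma$ in the direction $(b,\Delta)$, and put
$$
\begin{gathered}
d=\|(b,\Delta)\|_\gamma,\qquad \bar b=\Sigma^{-1}b,\qquad A=\Sigma^{-1}\Delta\Sigma^{-1},\\
x=\eta-\mu,\qquad \zeta=x-\nabla V,\qquad N=|\Sigma^{-1/2}(b+\Delta s)|.
\end{gathered}
$$
The derivative of $\int f\,dN_\gamma$ is $\int\{b^T\nabla f+\frac12\operatorname{tr}(\Delta\nabla^2f)\}dN_\gamma$. For the operator $D=x+\nabla$, Gaussian integration by parts gives
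$$
\int Df\,dN_\gamma=\Sigma\int\nabla f\,dN_\gamma,\qquad 
\int DD^Tf\,dN_\gamma=\int(\Sigma f+\Sigma\nabla^2f\,\Sigma)\,dN_\gamma .
$$
Taking $f=\varphi e^{-V}$, the derivative of $\int\varphi e^{-V}dN_\gamma$ is therefore
$$
\int\big\{S\varphi+(\bar b+A\zeta)^T\nabla\varphi+\tfrac12\operatorname{tr}(A\nabla^2\varphi)\big\}e^{-V}dN_\gamma, \tag{A.4}
$$
where
$$
S=\bar b^T\zeta+\tfrac12\zeta^TA\zeta-\tfrac12\operatorname{tr}\{A(K+\nabla^2V)\}.
$$
This divides the derivative between the prior and the likelihood, in the spirit of partial non-centring (Papaspiliopoulos, Roberts and Sköld, 2007). Taking $\varphi=1$ gives $\dot L_\gamma=\langle S\rangle L_\gamma$. Taking also $\Delta=0$ gives $\langle\zeta\rangle=\Sigma s$.

**Lemma 1.** *Let $\gamma$ be bounded.*

*(i) Outside a set of $y$ with negligible $L_\gamma$-mass, $|\langle S\rangle|+N\le\kappa d$.*

*(ii) Suppose that $\gamma'=\gamma+(b,\Delta)$ is bounded with invertible covariance, and that $d\le n^{-\epsilon}$ for some $\epsilon>0$. Then $|L_{\gamma'}-L_\gamma|\le\kappa dL_\gamma+e$, where $e\ge0$ has negligible integral.*

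*Proof.* Put $Y=|S|+|\Sigma^{-1/2}(b+\Delta\Sigma^{-1}\zeta)|$. We claim that
$$
\iint(Y/d-\kappa)_+\,e^{-V}dN_\gamma\,dy\quad\text{is negligible.} \tag{A.5}
$$
By homogeneity we may take $d=1$. When $|\eta|_\infty\le R-1$, we have $\zeta=x+\ell'$ and
$$
\begin{aligned}
S={}&\big\{\bar b^Tx+\tfrac12x^TAx-\tfrac12\operatorname{tr}(AK)\big\}+(\bar b+Ax)^T\ell'\\
&+\tfrac12\sum_{i\ne j}A_{ij}\ell_i'\ell_j'+\tfrac12\sum_iA_{ii}(\ell_i'^2+\ell_i'').
\end{aligned}
$$
Both $I$ and $K$ are dominated by $\Sigma$, and $\|\Sigma^{1/2}A\Sigma^{1/2}\|_F\le\sqrt2$. Gaussian tail bounds show that the term in braces and $|\Sigma^{1/2}(\bar b+Ax)|$ are at most $\kappa$ in size, except with negligible probability.

Given $\eta$, the pairs $(\ell_i',\ell_i'^2+\ell_i'')$ are independent, centred and bounded by $\kappa$. The inequalities of Hoeffding and of Hanson and Wright (see Rudelson and Vershynin, 2013) bound the other terms of $S$, and $|\Sigma^{1/2}A\ell'|$, in the same sense. Everywhere $Y\le n^C(1+|\eta|^2)$, so the exceptional events contribute negligibly by Cauchy–Schwarz. This proves (A.5).

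Part (i) follows from Jensen's and Markov's inequalities. For (ii), let $L_t$ be the likelihood along the segment from $\gamma$ to $\gamma'$. The norms along this segment are equivalent because $d$ is small. By (A.5), $|\dot L_t|\le\kappa dL_t+e_t$ with $\int e_t\,dy$ uniformly negligible. Gronwall's inequality completes the proof. ∎

Write $[\varphi]=\sup|\nabla\varphi|+\sup\|\nabla^2\varphi\|_F$, with derivatives in the weak sense.

**Lemma 2.** *Let $\gamma_t=\gamma_0+t(b,\Delta)$, with $C^{-1}K_0\preceq K_1\preceq CK_0$, and let $d=\|(b,\Delta)\|_{\gamma_0}$. With subscripts denoting evaluation at $\gamma_t$, for every $y$ in the support,*
$$
|\langle\varphi\rangle_1-\langle\varphi\rangle_0|\le\kappa(N_1+d)[\varphi],\qquad
|\Sigma_0^{1/2}(s_1-s_0)|\le\kappa(N_1+d).
$$

*Proof.* We first work at a fixed $\gamma_t$. The mean of $\bar b+A\zeta$ is $\Sigma^{-1}(b+\Delta s)$, which has length at most $N$. Also $\|A\|_F\le Cd$. Applying (A.2) to each coordinate gives
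$$
\langle|\bar b+A\zeta|^2\rangle\le N^2+\kappa d^2.
$$
Since $\nabla S=(I-\nabla^2V)(\bar b+A\zeta)-\frac12(A_{ii}V_i''')_i$, a second use of (A.2) gives $\operatorname{Var}S\le\kappa(N+d)^2$. By (A.4) and (A.2),
$$
\begin{aligned}
\Big|\frac{\partial}{\partial t}\langle\varphi\rangle\Big|
&=\big|\operatorname{Cov}(S,\varphi)+\langle(\bar b+A\zeta)^T\nabla\varphi+\tfrac12\operatorname{tr}(A\nabla^2\varphi)\rangle\big|\\
&\le\kappa\{N+\|(0,\Delta)\|\}[\varphi].
\end{aligned} \tag{A.6}
$$
Only $\|(0,\Delta)\|$ appears here because $d$ entered only through $\|A\|_F$.

It remains to bound $N_t$ by $N_1$. By linearity,
$$
\dot s=-H(b+\Delta s)+e,
$$
where $e$ is the derivative of $s$ in the direction $(-\Delta s,\Delta)$. In that direction $N=0$, and the derivative of $\langle\eta-\nabla V\rangle=\mu+\Sigma s$ is $\Sigma e$. For a unit vector $u$ we have $[u^T(\eta-\nabla V)]\le\kappa$. Hence (A.6) gives $|\Sigma e|\le\kappa d$.

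Let $\Gamma=K_0+(7\kappa_0)^{-1}I$ and $f_t=\Gamma^{-1/2}(b+\Delta s_t)$. By (A.3) and the comparability of $K_0$ and $K_1$, both $\Gamma^{1/2}H_t\Gamma^{1/2}$ and $\Gamma^{-1/2}\Delta\Gamma^{-1/2}$ have norm at most $C$. Therefore
$$
|\dot f_t|\le C|\Gamma^{1/2}\dot s_t|\le C|f_t|+\kappa d .
$$
The coefficient of $|f_t|$ is a constant, so Gronwall's inequality gives $|f_t|\le C|f_1|+\kappa d$. The matrices $\Gamma$ and $\Sigma_t$ agree up to a factor $\kappa$. Thus $N_t$ and $|\Sigma_0^{1/2}\dot s_t|$ are at most $\kappa(N_1+d)$. Integrating over $t$ proves both claims. ∎

## Appendix B: Proofs

We shall use one lower bound repeatedly. Let $\mathcal E$ be narrow, and let $W'=t\mathcal E$ with $0<t\le M^2$. With $P_{\theta_0}$-probability tending to one,
$$
\frac1{|W'|}\int_{W'}p_{\theta_0+h}(y)\,dh\ge\tfrac12n^{-2m}p_{\theta_0}(y). \tag{B.1}
$$
Indeed, $\|\gamma(\theta_0+h)-\gamma(\theta_0)\|\le1/n$ for $h\in n^{-2}W'$. By Lemma 1(ii) and (A.1), the average of $p_{\theta_0+h}$ over that set is within $o(1)$ of $p_{\theta_0}$ in $L^1$. It therefore exceeds $p_{\theta_0}/2$ with probability tending to one.

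### B.1 Proof of Theorem 3

**Step 1: moving the latent field.** Write $\delta=\theta_1-\theta_0$, $K_j=K(\theta_j)$ and $\gamma_h=\gamma(\theta_0+h)$. Let $T_0=K_1^{1/2}K_0^{-1/2}=I+E_0$. The integral formula for the square root gives
$$
E_0=\frac1\pi\int_0^\infty t^{1/2}(K_1+tI)^{-1}K_0^{1/2}\,\{K_0^{-1/2}(K_1-K_0)K_0^{-1/2}\}\,(K_0+tI)^{-1}dt .
$$
The integrand has norm at most $Cw\min\{1,(n/t)^{1/2}\}/(e^{-(\log n)^2}+t)$. Hence $\|E_0\|\le\kappa w$. The same bound holds for $K_0^{-1/2}E_0K_0^{1/2}$, which equals $E_0^T$.

We modify $T_0$ so that it fixes the columns of $X$. Let $P_l$ be the spectral projection of $K_0$ for $[2^l,2^{l+1})$. Only $O(\log^2n)$ of these are non-zero. Let $J$ be the orthogonal projection onto the sum of the ranges of the $P_lX$. Then $JX=X$, the rank of $J$ is at most $\kappa$, and $J$ commutes with each $P_l$. The last property gives $\|K_0^{-1/2}(I-J)K_0^{1/2}\|\le\sqrt2$.

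Put $E=E_0(I-J)$ and $T=I+E$. Then $TX=X$, and both $E$ and $E_0$ satisfy
$$
EE^T\preceq\kappa w^2I,\qquad EK_0E^T\preceq\kappa w^2K_0,\qquad\text{hence}\qquad \|\Sigma_0^{-1/2}E\Sigma_0^{1/2}\|\le\kappa w. \tag{B.2}
$$

Define $\eta^*=\mu(\theta_1)+T\{\eta-\mu(\theta_0)\}$. This map does not depend on $h$. If $\eta\sim N_{\gamma_h}$ with $h\in W$, then $\eta^*\sim N_{\gamma_h^*}$, where
$$
\gamma_h^*=\big(\mu(\theta_1+h),\ TK(\theta_0+h)T^T\big).
$$
With $\Delta_h=K(\theta_0+h)-K_0$, this covariance differs from $K(\theta_1+h)$ by
$$
(TK_0T^T-T_0K_0T_0^T)+(T\Delta_hT^T-\Delta_h)-\{K(\theta_1+h)-K_1-\Delta_h\}.
$$
By (B.2), the three terms have Fisher norms at most $\kappa w$, $\kappa wr$ and $c$. For the first term we use that $T-T_0$ has rank at most $\kappa$. Thus $\gamma_h^*$ is bounded, and
$$
\|\gamma_h^*-\gamma(\theta_1+h)\|\le\kappa wr+c,\qquad \|\gamma_h^*-\gamma_0^*\|\le Cr. \tag{B.3}
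$$
The norms based at these different points are equivalent.

Under $N_{\gamma_h}$ we have $\eta^*-\eta=X\delta+E\{\eta-\mu(\theta_0+h)\}$. Its coordinates have variances at most $\kappa w^2$. We can therefore choose $\omega=\kappa w\ge\|E\|$ so that $u=(\eta^*-\eta)/\omega$ satisfies
$$
|u|_\infty\le1,\qquad|\eta|_\infty\le R-2, \tag{B.4}
$$
except with negligible probability. The pair $(\eta,u)$ is an affine function of $\eta$, and also of $\eta^*$, with linear part of bounded norm.

**Step 2: redrawing a few observations.** Let $\rho=8\kappa_0\omega=o(1)$. Fix a coordinate and drop its index. For $|t|\le R-1$ and $|u|\le2$, put
$$
\lambda(z)=\ell(z,t+\omega u)-\ell(z,t),\qquad\chi(z)=1+(e^{\lambda(z)}-1)/\rho .
$$
By Condition L, $\lambda$ and its first two partial derivatives in $(t,u)$ are at most $\rho/4$ in size. Hence $\frac12\le\chi\le2$, and the first two derivatives of $\chi$ are bounded.

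Adjoin a symbol $\circ$, meaning "unchanged", to the sample space. Define two probability kernels by
$$
\begin{aligned}
k(\circ)&=1-\rho, & k(z)&=\rho\chi(z)\,q(z\mid t),\\
k^*(\circ\mid y^*)&=(1-\rho)e^{-\lambda(y^*)},\qquad & k^*(z\mid y^*)&=\rho\chi(y^*)e^{-\lambda(y^*)}q(z\mid t).
\end{aligned}
$$
Set $(y^*,z^*)=(y,\circ)$ if $z=\circ$, and $(y^*,z^*)=(z,y)$ otherwise. This bijection preserves the dominating measure, and
$$
q(y\mid t)\,k(z)=q(y^*\mid t+\omega u)\,k^*(z^*\mid y^*). \tag{B.5}
$$
Extend both kernels to all $(t,u)$ by truncating their arguments smoothly. Choose the truncations to have bounded first two derivatives and to be the identity for $|t|\le R-2$ and $|u|\le1$.

Divide any first or second derivative of either kernel by the kernel itself. The ratio has mean zero under the kernel. It is at most $C\rho$ in size at $\circ$, and at most $\kappa$ on the remaining event, which has probability at most $3\rho$. Its second moment is therefore at most $\kappa\rho$.

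From now on, $k$ and $k^*$ denote the products over coordinates, evaluated at $(t_i,u_i)=(\eta_i,u_i)$. For $|f|\le1$ let $\varphi=\int f\,dk$. Each first or second derivative of $\varphi$ is the inner product of $f$ with one of the ratios, or with a product of two ratios from different coordinates. For each type of derivative these functions are orthogonal, by independence. Bessel's inequality and the last sentence of Step 1 give
$$
[\varphi]\le\kappa\sqrt w \tag{B.6}
$$
as a function of $\eta$. For fixed $y^*$, the same holds for $\int f\,dk^*$ as a function of $\eta^*$.

**Step 3: the redrawn values are nearly ancillary.** Let $Q_h(z\mid y)=\langle k(z)\rangle$, computed with data $y$ and prior $\gamma_h$. Let $Q_h^*(z^*\mid y^*)=\langle k^*(z^*\mid y^*)\rangle$, computed with data $y^*$ and prior $\gamma_h^*$. Off the support, let both put all their mass on $\circ$.

By Lemma 2, Lemma 1(i), (B.3) and (B.6),
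$$
\|Q_h(\cdot\mid y)-Q_0(\cdot\mid y)\|_1\le\kappa\sqrt w\,r,\qquad
\|Q_h^*(\cdot\mid y^*)-Q_0^*(\cdot\mid y^*)\|_1\le\kappa\sqrt w\,r, \tag{B.7}
$$
outside sets of negligible $L_{\gamma_h}$-mass and $L_{\gamma_h^*}$-mass respectively.

The functions $L_{\gamma_h}(y)Q_h(z\mid y)$ and $L_{\gamma_h^*}(y^*)Q_h^*(z^*\mid y^*)$ are mixtures over $\eta\sim N_{\gamma_h}$ of sub-probability densities. By (B.5), these densities agree on the event (B.4). The two mixtures are therefore at negligible $L^1$ distance.

Now define
$$
g_h=p_{\theta_0+h}(y)\,Q_0(z\mid y),\qquad g_h^*=p_{\theta_1+h}(y^*)\,Q_0^*(z^*\mid y^*).
$$
We pass from $g_h$ to $g_h^*$ through the two mixtures. We use (A.1) and (B.7) on each side, and Lemma 1(ii) with (B.3) to replace $L_{\gamma_h^*}$ by $p_{\theta_1+h}$. This gives
$$
|g_h-g_h^*|\le p_{\theta_0+h}(y)D_h(z\mid y)+p_{\theta_1+h}(y^*)D_h^*(z^*\mid y^*)+e_h . \tag{B.8}
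$$
All three terms are non-negative, and $e_h$ has negligible integral. For every $y$ and $y^*$, the integrals of $D_h$ over $z$ and of $D_h^*$ over $z^*$ are at most
$$
\alpha_n=\kappa(\sqrt w\,r+c)=o(1).
$$

**Step 4: comparing the posteriors.** Draw $(y,z)$ from $g_0$, so that $y\sim P_{\theta_0}$. Taking $h=0$ in (B.8) shows that $\|g_0-g_0^*\|_1=o(1)$. Let a bar denote the average over $h\in W$. Then (B.8) gives
$$
\overline{|g-g^*|}\le Y\bar g+Y^*\bar g^*+\bar e,\qquad Y=\int\frac{D_h(z\mid y)}{Q_0(z\mid y)}\,\Pi_{\theta_0}(dh\mid y),
$$
with $Y^*$ defined in the same way from the starred quantities and $\Pi_{\theta_1}$.

The mean of $Y$ under $g_0$ and the mean of $Y^*$ under $g_0^*$ are at most $\alpha_n$. So both tend to zero in probability. The mean of $\bar e/g_0$ is negligible, and (B.1) then gives $\bar e=o_P(\bar g)$. Hence $\overline{|g-g^*|}=o_P(\bar g+\bar g^*)$.

It follows that the normalised versions of $h\mapsto g_h$ and $h\mapsto g_h^*$ merge in total variation. These are exactly $\Pi_{\theta_0}(\cdot\mid y)$ and $\Pi_{\theta_1}(\cdot\mid y^*)$. The law of $y^*$ is within $o(1)$ of $P_{\theta_1}$, so altering $y^*$ on an event of probability $o(1)$ gives the required coupling. ∎

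### B.2 Proofs of Theorems 1 and 2

We begin with Theorem 2. Let $I^e$ be the interval $I$ enlarged by $e$ at each end. Consider the event
$$
\mathcal B_\theta(e)=\big\{\Pi_\theta(\mathcal E\mid y)\ge1-e,\ \ \Pi_\theta(a^Th\le0\mid y)\in I^e\big\}.
$$
On the event in (3.2), the posterior of $\theta-\theta_0$ is within $o(1)$ of $\Pi_{\theta_0}(\cdot\mid y)$, because the prior is asymptotically flat on $\theta_0+W$. By Theorem 3 there is therefore a sequence $e\to0$ such that the left side of (3.2) is at most
$$
P_\theta\{\mathcal B_\theta(e)\}+o(1),\quad\text{uniformly in }\theta\in\theta_0+M^2\mathcal E. \tag{B.9}
$$

We bound the average of (B.9) using an auxiliary Bayesian experiment. Draw $\vartheta$ uniformly from $\theta_0+M^2\mathcal E$. Given $\vartheta$, draw independently $y\sim P_\vartheta$ and a point $\psi$ uniform on $\vartheta+M\mathcal E$. The conditional density of $\vartheta$ given $(y,\psi)$ is proportional to $p_\theta(y)$ on
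$$
\mathcal D=(\theta_0+M^2\mathcal E)\cap(\psi+M\mathcal E).
$$
Let $\tilde U$ be the conditional distribution function of $a^T\vartheta$, evaluated at the drawn value. Then $\tilde U$ is exactly uniform.

We always have $\mathcal D\subset\vartheta+W$. With probability at least $1-2m/M$ we also have $\vartheta+\mathcal E\subset\mathcal D$. If this happens together with $\mathcal B_\vartheta(e)$, then the conditional law, centred at $\vartheta$, is within $e$ of $\Pi_\vartheta(\cdot\mid y)$. In that case $\tilde U\in I^{2e}$. Hence
$$
\Pr\{\mathcal B_\vartheta(e)\}\le|I|+4e+2m/M,
$$
which proves (3.2). Applying (3.2) to $[0,u]$ and to $(u,1]$ gives conclusion (ii).

For conclusion (i), Markov's inequality shows that the marginal density of $y$ is at most $np_{\theta_0}(y)$ with probability at least $1-1/n$. Together with (B.1) and the prior mass condition, this gives $\Pi(\theta_0+\mathcal E/3\mid y)\ge n^{-C}>\tau_n$ with probability tending to one. A translate of $\mathcal E/3$ with posterior probability at least $1-\tau_n$ must then meet $\theta_0+\mathcal E/3$. It therefore lies in $\theta_0+\mathcal E$, and (3.2) applies.

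For Theorem 1, the ellipsoid $3\mathcal E$ satisfies Definition 1 with
$$
w=CM^2\max_{\mathcal E}|h|,\qquad r=CM^2\big(1+\max_{\mathcal E}h^TGh\big)^{1/2},\qquad c=0 .
$$
The conditions on the prior follow from continuity, positivity and the fact that $\mathcal E$ contains a ball of radius $1/n$. Theorem 2 now applies. ∎

### B.3 Proof of Theorem 4

We use a form of the testing argument of Schwartz (1965). It is enough to find sets $\mathcal T_\theta$ such that $P_\theta(\mathcal T_\theta^c)$ is uniformly negligible and $\mathcal T_\theta\cap\mathcal T_{\theta_0}=\emptyset$ whenever $\theta-\theta_0\notin\mathcal E$.

Indeed, let $\pi$ be the prior. For $y\in\mathcal T_{\theta_0}$, the unnormalised posterior mass outside $\theta_0+\mathcal E$ is at most $\int p_\theta(y)1\{y\notin\mathcal T_\theta\}\,\pi(d\theta)$. This has negligible integral over $y$. Markov's inequality and (B.1) then give the claim.

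Under (a), take $\mathcal T_\theta=\{\tilde\theta-\theta\in\mathcal E/2\}$.

Assume (b). For small $\epsilon'$ the stated $\mathcal E$ satisfies (3.1). By compactness, all the Fisher norms are equivalent to $|h|_G=(h^TGh)^{1/2}$. Put $\sigma^2=n^{\epsilon'}$ and $\Sigma_\sigma=\sigma^2I+\sum_{j\ge0}\Omega_j$. With $X$ as in (1.1), let
$$
P=\Sigma_\sigma^{-1}-\Sigma_\sigma^{-1}X(X^T\Sigma_\sigma^{-1}X)^{-1}X^T\Sigma_\sigma^{-1}.
$$
Then $PX=0$, $P\Sigma_\sigma P=P$ and $P\preceq\sigma^{-2}I$.

For $\Delta=\sum_jh_j\Omega_j$, the matrix $\Sigma_\sigma^{-1/2}\Delta\Sigma_\sigma^{-1/2}$ has norm at most $|h|$. Since $X$ has rank at most $m$, (4.1) and the growth of $g$ give
$$
\tfrac12\operatorname{tr}\{(P\Delta)^2\}\ge h^TG_v(\sigma^2)h-m|h|^2\ge\tfrac12\sigma^{-2\nu}h^TG_v(1)h. \tag{B.10}
$$
Choose a basis $\Delta_j$ of these matrices that is orthonormal for the quadratic form on the left. Define
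$$
F_j(\xi)=\tfrac12(\xi-o)^TP\Delta_jP(\xi-o),\qquad m_j(\theta)=\tfrac12\operatorname{tr}\{P\Delta_jP\,\Sigma(\theta)\}.
$$

Let $\xi=\eta+Z$, with $Z\sim N(0,I)$ independent of $\eta$. Because $\Sigma(\theta)\preceq C\Sigma_\sigma$, under $\theta$ the variable $F_j(\xi)$ has mean $m_j(\theta)$ and variance at most $C$. Also $\mathrm E|\nabla F_j(\xi)|^2\le C\sigma^{-2}$. Except with negligible probability, therefore, $|F_j(\xi)-m_j(\theta)|\le\kappa$ and $\xi$ lies in the convex set $\{|\nabla F_j|\le\kappa/\sigma\}$.

Let $\tilde F_j$ be a $\kappa/\sigma$-Lipschitz extension of $F_j$ from that set, and put $\varphi_j(\eta)=\mathrm E_Z\tilde F_j(\eta+Z)$. Then $\nabla^2\varphi_j=\mathrm E_Z(\nabla\tilde F_jZ^T)$, so Bessel's inequality gives $[\varphi_j]\le\kappa/\sigma$.

Let $\mathcal T_\theta$ be the set of $y$ in the support for which, at $\gamma(\theta)$,
$$
|\langle\varphi_j\rangle-m_j(\theta)|\le\kappa,\qquad|b^Ts|\le\kappa\|(b,0)\|,\qquad|\Sigma^{-1/2}\Delta s|\le\kappa\|(0,\Delta)\|
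$$
for all $j$, all $b$ in the range of $X$, and all $\Delta$ in the span of the $\Delta_j$. The first condition fails with negligible probability by the Jensen and Markov argument of Lemma 1. So do the other two, by Lemma 1(i) applied to orthonormal bases.

Suppose $y\in\mathcal T_\theta\cap\mathcal T_{\theta_0}$. Write $h=\theta-\theta_0$, $\gamma(\theta_0)=(\mu_0,K_0)$ and $\gamma(\theta)=(\mu_0+b,K_0+\Delta)$. The numbers $m_j(\theta)-m_j(\theta_0)$ are the coordinates of $\Delta$ in our basis. Lemma 2 and (B.10) give
$$
\sigma^{-\nu}\|(0,\Delta)\|\le\kappa+\kappa\sigma^{-1}|h|_G. \tag{B.11}
$$

Next, by (A.3),
$$
\kappa^{-1}\|(b,0)\|^2\le b^T\{s(\mu_0,K_0+\Delta)-s(\mu_0+b,K_0+\Delta)\}.
$$
Apply Lemma 2 on the segment from $(\mu_0,K_0+\Delta)$ to $(\mu_0,K_0)$. It allows us to replace the first score by $s(\mu_0,K_0)$, at a cost of $\kappa\|(b,0)\|\,\|(0,\Delta)\|$. Both remaining scores are controlled because $y\in\mathcal T_\theta\cap\mathcal T_{\theta_0}$. Hence $\|(b,0)\|\le\kappa\{1+\|(0,\Delta)\|\}$.

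Combining this with (B.11),
$$
|h|_G\le\kappa\sigma^\nu+\kappa\sigma^{\nu-1}|h|_G .
$$
Since $\nu<1$ and $\sigma$ is a positive power of $n$, this forces $|h|_G\le\sigma$ for large $n$. Thus $h\in\mathcal E$, as required. ∎
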